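\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Sharp curvature bounds in the unit ball]{Sharp curvature bounds for surfaces and nonorientable hypersurfaces in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Gromov's minimal curvature problem in the unit ball of $\RR^3$ for every closed surface of even Euler characteristic. The infimum of the maximal normal curvature over all immersions is $1+\sqrt5$ for the Klein bottle, and
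\[
    1+\frac4{\sqrt3}
\]
for every surface whose Euler characteristic is even and negative. This includes all orientable surfaces of genus at least two. Surfaces of odd Euler characteristic require curvature at least $4$. In every dimension, we show that a closed nonorientable hypersurface immersed in the unit ball has curvature at least $1+\sqrt5$, and that this constant is sharp. The proofs cut the hypersurface into pieces which carry metrics of constant curvature one, and estimate the widths of these pieces.
\end{abstract}

\maketitle

\section{Introduction}

A closed submanifold of the unit ball has to bend: somewhere its normal curvature is at least $1$. Gromov's minimal curvature problem \cite{Gromov2022,Gromov2025} asks how much more bending is forced by a given topology. For a closed manifold $X$ and an integer $N$, the problem is to find the infimum of the maximal normal curvature over all immersions of $X$ into the unit ball of $\RR^N$.

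Several exact answers are known when $N$ is large. Petrunin proved that Gromov's $n$-tori of curvature $\sqrt{3n/(n+2)}$ are optimal \cite{PetruninTori}. He also showed that curvature below $2/\sqrt3$ forces a topological sphere, with the Veronese planes as borderline cases \cite{PetruninVeronese}. Chodosh--Li determined the value for $S^n\times S^1$ \cite{ChodoshLi}, and Chow--Wan determined it for $\RP^3$ \cite{ChowWan}. In codimension two, Duan--Tian proved the sharp bound $\sqrt2$ for manifolds not diffeomorphic to a sphere \cite{DuanTian}.

The first case of the problem is that of surfaces in $\RR^3$. Gromov \cite{GromovNotes} observed that a torus of revolution fits in the unit ball with curvature $3$. As far as we know, the lower bounds previously available for surfaces in this ball apply equally to the torus, and therefore do not exceed $3$. We prove two sharp bounds beyond this value. Together they determine the answer for all orientable surfaces, and for all nonorientable surfaces of even Euler characteristic.

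Two features of immersions have to be taken into account. Different sheets may cross, so packing arguments in the ambient ball do not apply directly. Moreover, a hypersurface may turn inside out, presenting one of its sides to the boundary of the ball in one region and the opposite side in another. The constant $1+\sqrt5$ is the cost of doing this along an orientation-reversing loop. It is smaller than $1+4/\sqrt3$, so such transitions must be allowed in the proof for higher genus.

\subsection{Setup and main results}

Throughout, $X^n$ is a closed connected manifold with $n\ge2$, and $B^{n+1}$ is the closed unit ball of $\RR^{n+1}$. For a smooth immersion $f:X\to B^{n+1}$ with principal curvatures $\kappa_1,\dots,\kappa_n$, put
\[
    \kappa(f)=\max_X\max_i|\kappa_i|,
    \qquad
    \cC(X)=\inf_f\kappa(f).
\]

\begin{theorem}[Surfaces]\label{thm:surfaces}
Let $f:X^2\to B^3$ be an immersion with
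\[
    \kappa(f)<1+\frac4{\sqrt3}.
\]
Then $X$ is a sphere, a torus, or a Klein bottle.
\end{theorem}

\begin{theorem}[Nonorientable hypersurfaces]\label{thm:nonorientable}
If $X^n$ is nonorientable, then every immersion $f:X\to B^{n+1}$ satisfies
\[
    \kappa(f)\ge1+\sqrt5.
\]
The mapping torus of a reflection of $S^{n-1}$ has $\cC=1+\sqrt5$.
\end{theorem}

\subsection{The minimal curvature of closed surfaces}

The two theorems, the examples of Section \ref{sec:examples}, and the elementary Proposition \ref{prop:elementary} give the following list.

\begin{corollary}\label{cor:values}
Let $X$ be a closed connected surface. Then
\[
    \cC(X)=
    \begin{cases}
        1 & \text{if $X$ is the sphere},\\
        3 & \text{if $X$ is the torus},\\
        1+\sqrt5=3.236\ldots & \text{if $X$ is the Klein bottle},\\
        1+4/\sqrt3=3.309\ldots & \text{if $\chi(X)$ is even and negative}.
    \end{cases}
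\]
If $\chi(X)$ is odd, then $\cC(X)\ge4$.
\end{corollary}

\begin{remark}
We do not determine $\cC(X)$ when $\chi(X)$ is odd. We also make no claim that the infima $1+\sqrt5$ and $1+4/\sqrt3$ are attained.
\end{remark}

\subsection{Strategy of proof}

Rescale so that the principal curvatures are less than $2$ in absolute value, and let $a$ and $b$ be the two parallel hypersurfaces at distance $1/2$. Both $|a|$ and $|b|$ increase along the gradient flow of the distance from the center of the ball. This is the monotonicity which Duan--Tian \cite[Lemma 2.1]{DuanTian} use to prove the radial estimate of Chodosh--Li \cite[Lemma 12]{ChodoshLi}, a refinement of Petrunin's angle estimate \cite{PetruninTori}. That estimate concerns $\kappa<2$. In our range the radial projection may have folds and cusps, and we use the monotonicity instead to cut the hypersurface into pieces, called faces.

The main step is to map each face to $S^n$ by a local homeomorphism. The image of a point is chosen on the arc from $a/|a|$ to $b/|b|$. In the pulled-back round metric, distinct boundary components of a face are far apart, and the same holds in its universal cover. Two elementary facts about curvature one then finish the proofs. A minimizing geodesic has length at most $\pi$, which gives $1+\sqrt5$. A circle has length at most $2\pi$, which gives $1+4/\sqrt3$.

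Section \ref{sec:examples} contains the examples. Section \ref{sec:faces} constructs the faces, and Section \ref{sec:width} proves the width estimate. Section \ref{sec:proofs} completes the proofs of the results above.

\section{Examples with small curvature}\label{sec:examples}

The examples are assembled from tubes, as in Gromov's encircling construction \cite[Section 3]{Gromov2025}. They are only piecewise smooth, so we begin with a smoothing lemma.

\begin{lemma}\label{lem:smoothing}
Let $F:X\to\RR^{n+1}$ be a $C^{1,1}$ immersion with $|F|\le r$ and with $|\kappa_i|\le k$ almost everywhere. Then $\cC(X)\le rk$.
\end{lemma}

\begin{proof}
Mollify $F$ in finitely many charts and patch with a partition of unity. The resulting smooth maps $F_j$ converge to $F$ in $C^1$. Fix a background metric. Up to a uniform $o(1)$ error, the Hessian of $F_j$ at a point is an average of Hessians of $F$ over a shrinking neighborhood of that point. The inequality
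\[
    |\langle\nabla^2F(v,v),\nu\rangle|\le k|dF(v)|^2
\]
is convex in $\nabla^2F$, while $dF$ and the local unit normal $\nu$ are continuous. Hence $F_j$ satisfies it with $k+o(1)$ in place of $k$. Now rescale $F_j$ into $B^{n+1}$.
\end{proof}

\begin{example}[Tubes]\label{ex:torus}
For $z\in S^{n-1}\subset\RR^n$ and $h,\varphi\in\RR$, set
\[
    T_h(z,\varphi)=\Bigl(\bigl(1+\tfrac12\cos\varphi\bigr)z,\ h+\tfrac12\sin\varphi\Bigr).
\]
The principal curvatures are $2$ and $\cos\varphi/(1+\frac12\cos\varphi)\in[-2,\frac23]$, and $|T_h|\le\sqrt{1+h^2}+\frac12$. Taking $h=0$ gives $\cC(S^{n-1}\times S^1)\le3$.
\end{example}

\begin{example}[Klein bottles]\label{ex:klein}
Let $k$ be a large integer, and put $\varphi_0=-\pi/2$ and $\varphi_1=\varphi_0+2\pi k$. Let $U(\varphi)$ be the rotation of the last two coordinates of $\RR^{n+1}$ through an angle which increases from $0$ to $\pi$ on $[\varphi_0,\varphi_1]$. Choose this angle constant near the endpoints, with first and second derivatives of size $O(1/k)$. Define
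\[
    F(z,\varphi)=U(\varphi)T_{1/2}(z,\varphi).
\]
At each point the $2$-jet of $F$ differs by $O(1/k)$ from that of a rotated tube. Thus $F$ is an immersion with $|\kappa_i|\le2+O(1/k)$ and $|F|\le(1+\sqrt5)/2$.

Let $\rho$ be the reflection of $\RR^n$ in its last coordinate. Then
\[
    F(z,\varphi_0)=2\partial_\varphi F(z,\varphi_0)=(z,0),
    \qquad
    F(z,\varphi_1)=2\partial_\varphi F(z,\varphi_1)=(\rho z,0).
\]
So $F$ descends to a $C^{1,1}$ immersion of the mapping torus of $\rho$. By Lemma \ref{lem:smoothing}, this manifold has $\cC\le1+\sqrt5$. For $n=2$ it is the Klein bottle.
\end{example}

\begin{example}[Orientable surfaces]\label{ex:genus}
Let $R>2/\sqrt3$. Remove from the sphere of radius $R$ in $\RR^3$ three open caps of angular radius $\arcsin(1/R)<\pi/3$, with centers equally spaced on the equator. What remains is a pair of pants bounded by three circles of Euclidean radius $1$.

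The tube of radius $1/2$ about this pair of pants is a $C^{1,1}$ surface of genus two. It consists of two pieces of spheres of radii $R\pm\frac12>\frac12$, and of three half-tubes about the boundary circles. Hence $|\kappa_i|\le2$, and the surface lies in the ball of radius $R+\frac12$. Every orientable surface $X$ of genus at least two covers it. Letting $R\downarrow2/\sqrt3$ gives $\cC(X)\le1+4/\sqrt3$.
\end{example}

\begin{example}[Nonorientable surfaces]\label{ex:even}
Position the surface of Example \ref{ex:genus} so that one half-tube lies in $T_\lambda$, where $\lambda=\sqrt{R^2-1}>\frac12$. Modify Example \ref{ex:klein} as follows: before the rotation begins, let $h$ increase slowly from $\frac12$ to $\lambda$, keep it constant for a full turn of $\varphi$, and let it return slowly to $\frac12$. This Klein bottle lies in the ball of radius $R+\frac12$ and has $|\kappa_i|\le2+O(1/k)$.

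The two surfaces now share an annulus whose core circle is nonseparating in each. Cut both along this circle and reglue crosswise. Topologically, this reglues the cut surface of genus two by a reflection. The result is the connected sum of a torus and a Klein bottle. It is covered by the connected sum of a torus and $j$ Klein bottles, for every $j\ge1$. Therefore $\cC(X)\le1+4/\sqrt3$ for every nonorientable $X$ with $\chi(X)=-2j$.
\end{example}

\section{The radial flow and the decomposition into faces}\label{sec:faces}

Let $f:X\to B^{n+1}$ be an immersion, and let $R$ be a number with
\[
    \kappa(f)<2R+1.
\]
Put $\Sigma=X$ if $X$ is orientable. Otherwise let $\Sigma$ be the orientation cover, with deck involution $\iota$. A suitable multiple of $f$ gives an immersion $F:\Sigma\to\RR^{n+1}$ with a unit normal $\nu$ such that
\[
    |F|<R+\tfrac12,
    \qquad
    \|A\|<2,
    \qquad\text{where } d\nu=dF\circ A.
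\]
We use the induced metric and identify tangent vectors with their images under $dF$. Define
\[
    a=F-\tfrac12\nu,\qquad b=F+\tfrac12\nu,\qquad x=|a|,\qquad y=|b|.
\]
Since $|a-b|=1$, we have $|x-y|\le1\le x+y$ and
\begin{equation}\label{eq:support}
    2\langle a,\nu\rangle=y^2-x^2-1,
    \qquad
    2\langle b,\nu\rangle=y^2-x^2+1.
\end{equation}
Both $a$ and $b$ are immersions with normal $\nu$, and
\begin{equation}\label{eq:positive}
    \langle da(v),db(v)\rangle=|v|^2-\tfrac14|Av|^2>0
    \qquad\text{for } v\ne0.
\end{equation}
Reversing $\nu$ exchanges $a$ with $b$ and $x$ with $y$. Composition with $\iota$ has the same effect.

\subsection{The radial flow}

Let $V=\nabla(|F|^2/2)$. This is the common tangential part of $F$, $a$ and $b$, so
\begin{equation}\label{eq:monotone}
    d(x^2)(v)=\langle V,(2-A)v\rangle,
    \qquad
    d(y^2)(v)=\langle V,(2+A)v\rangle.
\end{equation}
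Thus $x$ and $y$ increase strictly along every nonconstant trajectory of $V$.

We call the zeros of $V$ \emph{radial points}. At such a point $F=u\nu$ for some $u\in\RR$, and there are three possibilities.
\begin{enumerate}
\item[(i)] If $u>\frac12$, then $y=x+1$ and $x<R$. The point has \emph{type $a$}.
\item[(ii)] If $u<-\frac12$, then $x=y+1$ and $y<R$. The point has \emph{type $b$}.
\item[(iii)] If $|u|\le\frac12$, then $x+y=1$. The point is \emph{central}.
\end{enumerate}
At a central point the Hessian $\mathrm{Id}-uA$ of $|F|^2/2$ is positive definite. Hence the central points are finitely many sources of the flow. The forward trajectory of any other point accumulates at a radial point of type $a$ or $b$.

Put $\eps=R-1$ and $G=\{x>\eps,\ y>\eps\}\subset\Sigma$.

\begin{lemma}\label{lem:split}
There is a partition $G=G_a\sqcup G_b$ into open sets such that
\[
    x<R\ \text{ on } G_a,
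    \qquad
    y<R\ \text{ on } G_b.
\]
Reversing $\nu$, or applying $\iota$, exchanges $G_a$ and $G_b$.
\end{lemma}

\begin{proof}
Let $p\in G$ be noncentral, and let $q$ be an accumulation point of its forward trajectory. If $q$ has type $a$, then $x\le x(q)<R$ along the trajectory, whereas
\[
    y(q)=x(q)+1\ge x(p)+1>R.
\]
So the trajectory enters $\{y>R\}$ and never enters $\{x>R\}$. If $q$ has type $b$, the opposite holds. Put $p$ in $G_a$ in the first case and in $G_b$ in the second. Entering an open set is an open condition on $p$, so both sets are open.

Since $n\ge2$, a small punctured neighborhood of a central point of $G$ lies in one of the two sets. Add the point to that set. The stated inequality holds there by monotonicity, because the point is a source.
\end{proof}

\begin{proposition}\label{prop:elementary}
If $\kappa(f)<3$, then $X$ is a sphere. If $n=2$ and $\kappa(f)<4$, then $\chi(X)$ is even.
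\end{proposition}

\begin{proof}
If $\kappa(f)<3$, take $R<1$. Then $G=\Sigma$, and by connectedness we may assume $\Sigma=G_a$. In particular there is no involution $\iota$, so $\Sigma=X$. By \eqref{eq:support} we have $\langle b,\nu\rangle>0$. Hence $b/|b|:X\to S^n$ is a local diffeomorphism, and therefore a diffeomorphism.

For the second statement we may assume that $X$ is nonorientable. Take $1<R<3/2$. Let $s$ equal $\min\{x,y\}-\eps$ on $G_a$, the negative of this on $G_b$, and zero outside $G$. Then $s$ is continuous. Where $s=0$ we have $x\ne y$, because $x+y\ge1>2\eps$. So $(x-y,s):\Sigma\to\RR^2$ has no zeros and changes sign under $\iota$. The orientation cover is therefore pulled back by a map $X\to\RP^1$. It follows that $w_1(X)^2=0$, and $\chi(X)\equiv w_1(X)^2[X]\pmod 2$.
\end{proof}

\subsection{The faces}

From now on we assume
\begin{equation}\label{eq:range}
    1<R<\frac2{\sqrt3},
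    \qquad\text{and we put}\qquad
    \lambda=\sqrt{R^2-1}.
\end{equation}
Then $\eps<0.16$ and $\lambda<0.58$, and so
\begin{equation}\label{eq:constants}
    \eps<\min\{\lambda,1-\lambda\},
    \qquad
    R<2-\lambda,
    \qquad
    \frac{\lambda^2}{R}<1-\lambda.
\end{equation}
By Sard's theorem, after an arbitrarily small increase of $R$, both $R$ and $\lambda$ are regular values of $x$ and of $y$. Define
\begin{align*}
    \Gamma_a&=G_a\cap\{y=\lambda\},
    &
    M_a&=\{x\le\eps\}\cup\bigl(G_b\cap\{x\le\lambda\}\bigr)\cup\bigl(G_a\cap\{y\ge\lambda\}\bigr),\\
    \Gamma_b&=G_b\cap\{x=\lambda\},
    &
    M_b&=\{y\le\eps\}\cup\bigl(G_a\cap\{y\le\lambda\}\bigr)\cup\bigl(G_b\cap\{x\ge\lambda\}\bigr).
\end{align*}
A \emph{face} is a connected component of $M_a$ or of $M_b$.

\begin{lemma}\label{lem:faces}
The sets $\Gamma_a$ and $\Gamma_b$ are disjoint closed hypersurfaces of $\Sigma$. The sets $M_a$ and $M_b$ are compact domains which cover $\Sigma$ and meet exactly in their common boundary $\Gamma_a\cup\Gamma_b$. Reversing $\nu$, or applying $\iota$, exchanges the subscripts $a$ and $b$. On $M_b$ we have
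\begin{equation}\label{eq:onface}
    x>\eps,\qquad y<R,\qquad \langle a,\nu\rangle<0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:constants} and $x+y\ge1$, the levels $\{x=\lambda\}$ and $\{y=\lambda\}$ lie in $G$. Hence $\Gamma_a$ and $\Gamma_b$ are unions of components of regular levels.

On the neighborhood $\{y<\min\{\lambda,1-\lambda\}\}$ of $\{y\le\eps\}$ we have $x>\lambda$. This neighborhood therefore lies in $M_b\setminus M_a$. Likewise, a neighborhood of $\{x\le\eps\}$ lies in $M_a\setminus M_b$. Inside $G_a$ the two sets are the two sides of $\Gamma_a$, and inside $G_b$ they are the two sides of $\Gamma_b$. The symmetry follows from Lemma \ref{lem:split}.

At a point of $M_b$, either $y\le\lambda$, or else $x\ge\lambda$ and $y<R$. In both cases $x>\eps$ and $y^2<1+x^2$. Now \eqref{eq:onface} follows from \eqref{eq:support}.
\end{proof}

The next lemma says that $\Gamma_b$ is separated from $\{y\le\eps\}$ by a region in which $x$ is large.

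\begin{lemma}\label{lem:flowout}
Let $C$ be the set of points with $x<2-\lambda$ on the forward trajectories of $V$ starting on $\Gamma_b$. The flow identifies $C$ with $\Gamma_b\times[\lambda,2-\lambda)$, with $x$ as the second coordinate. We have $C\subset G_b\cap M_b$, and $y\ge1-\lambda$ on $C$. Every path in $M_b$ from $\{y\le\eps\}$ to $\Gamma_b$ meets $\{x\ge2-\lambda\}$.
\end{lemma}

\begin{proof}
Along these trajectories $x\ge\lambda$ and $y\ge1-\lambda$, so they stay in $G_b\cap M_b$. Each accumulates at a point of type $b$, where $x=y+1\ge2-\lambda$. By \eqref{eq:monotone}, each crosses every level of $x$ in $[\lambda,2-\lambda)$ exactly once, and transversally. This gives the product structure. It also shows that $C$ is open and closed in $M_b\cap\{x<2-\lambda\}$. Since $C$ contains $\Gamma_b$ and misses $\{y\le\eps\}$, the last assertion follows.
\end{proof}

\section{Proof of the width estimate}\label{sec:width}

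We keep the assumptions of the preceding subsection and set
\[
    w=\arcsin\frac1R,
    \qquad
    \beta=2\arcsin\frac1{2R}.
\]

\begin{proposition}[Width estimate]\label{prop:width}
Every face $D$ admits a local homeomorphism $\psi$ to $S^n$. In the smooth structure and round metric pulled back by $\psi$, it is a compact Riemannian manifold with smooth, possibly empty, boundary, and the following hold.
\begin{enumerate}
\item[(i)] The components of $\partial D$ have disjoint closed collars, and every path crossing one of these collars has length at least $w$.
\item[(ii)] Every path in $D$ from $\Gamma_a$ to $\Gamma_b$ has length at least $2w+\beta$.
\end{enumerate}
\end{proposition}

By symmetry it suffices to treat $M_b$.

\subsection{Projections to the sphere}

At a nonradial point, $0,a,b$ form a nondegenerate triangle with sides $x,y,1$. Let $\omega=\omega(x,y)$ be its angle at $0$, and let $\alpha$ be its angle at $a$. The law of cosines gives
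\begin{equation}\label{eq:omega}
    \cos\omega=\frac{x^2+y^2-1}{2xy},
    \qquad
    \omega_x=-\frac{\cot\alpha}{x}.
\end{equation}
Hence $\omega_x$ has the sign of $y^2-x^2-1$ and is strictly increasing in $y$. Symmetrically, $\omega_y$ has the sign of $x^2-y^2-1$ and is strictly increasing in $x$.

Write $\Omega(x)=\omega(x,R)$. This function is positive and strictly decreasing on $[\lambda,R+1)$, and
\[
    \Omega(\lambda)=w,\qquad \Omega(R)=\beta.
\]
We shall also use the identity
\begin{equation}\label{eq:compare}
    \cos\omega(x,y)-\cos\Omega(x)=\frac{(R-y)(x^2-1-Ry)}{2Rxy}.
\end{equation}

Let $\hat a=a/x$ and $\hat b=b/y$. Let $e$ be the unit vector in the plane spanned by $a$ and $b$ such that $e\perp a$ and $\langle e,b\rangle>0$. For a function $\delta$, put
\begin{equation}\label{eq:psi}
    \psi=\cos\delta\,\hat a+\sin\delta\,e.
\end{equation}
Thus $\delta=0$ gives $\hat a$, and $\delta=\omega$ gives $\hat b$.

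\begin{lemma}\label{lem:projection}
Suppose that at a nonradial point $0\le\delta\le\omega$ and
\begin{equation}\label{eq:PQ}
    d\delta-\omega_x\,dx=P\,dx+Q\,dy,
    \qquad P,Q\ge0,\quad P+Q>0.
\end{equation}
Then $d\psi$ is injective at that point, and $|d\psi(v)|\ge|P\,dx(v)+Q\,dy(v)|$ for all $v$.
\end{lemma}

\begin{proof}
We have $\nu=b-a=-\cos\alpha\,\hat a+\sin\alpha\,e$. The relation $\langle da,\nu\rangle=0$ therefore gives
\[
    \langle d\hat a,e\rangle=\frac{\cot\alpha}{x}\,dx=-\omega_x\,dx.
\]
Differentiating \eqref{eq:psi}, we obtain
\[
    \langle d\psi,\,-\sin\delta\,\hat a+\cos\delta\,e\rangle
    =d\delta+\langle d\hat a,e\rangle=P\,dx+Q\,dy.
\]
This proves the inequality.

Suppose that $d\psi(v)=0$. Then $P\,dx(v)+Q\,dy(v)=0$, so $dx(v)\,dy(v)\le0$. Let $E$ be the plane spanned by $a$ and $b$, and let $\perp$ denote the component orthogonal to $E$. Since $0\le\delta\le\omega$, we have $\psi=c_1a+c_2b$ with $c_1,c_2\ge0$ not both zero. Hence
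\[
    c_1\,da(v)^\perp+c_2\,db(v)^\perp=0,
\]
which gives $\langle da(v)^\perp,db(v)^\perp\rangle\le0$.

The components of $da(v)$ and $db(v)$ in $E$ are orthogonal to $\nu$, so they are multiples of $V$. Moreover $\langle da,V\rangle=x\,dx$ and $\langle db,V\rangle=y\,dy$. Consequently
\[
    \langle da(v),db(v)\rangle
    =\frac{xy\,dx(v)\,dy(v)}{|V|^2}+\langle da(v)^\perp,db(v)^\perp\rangle\le0.
\]
By \eqref{eq:positive}, $v=0$.
\end{proof}

\subsection{The spherical metric on a face}

We now choose $\delta$ on $M_b$. By \eqref{eq:constants} there is $x_*\in(R,2-\lambda)$ such that
\[
    y_*:=\frac{x_*^2-1}{R}<1-\lambda.
\]
Let $\vartheta(x)$ be $0$ for $x\le R$, be $1$ for $x\ge x_*$, and be affine in between. Set
\[
    g=\vartheta\,\Omega,
    \qquad
    \ell=(1-\vartheta)\,\Omega,
\]
where $g(x)=0$ for all $x\le R$. On $[\lambda,x_*]$ the function $\ell$ decreases from $w$ to $0$, and $\ell(R)=\beta$. For $x\ge\lambda$ and $y<R$, the monotonicity of $\omega_x$ in $y$ gives
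\begin{equation}\label{eq:gprime}
    g'(x)-\omega_x(x,y)
    =\omega_x(x,R)-\omega_x(x,y)-\ell'(x)>|\ell'(x)|.
\end{equation}
At $x=R$ and $x=x_*$ this holds for both one-sided derivatives.

On $\Gamma_a$ we have $x<R$ and $y=\lambda<1$, so $\omega>\omega(R,\lambda)=w$. By compactness there are $\eta,c>0$ with the following property. For all large $K$, the set
\[
    C_a=G_a\cap\{\lambda-\pi/K\le y\le\lambda\}
\]
is a closed collar of $\Gamma_a$ without radial points, on which $\omega\ge w+\eta$ and $|\omega_y|\le c$. Fix such a $K$ with
\begin{equation}\label{eq:K}
    (1-c/K)(w+\eta)\ge w.
\end{equation}
Define
\begin{equation}\label{eq:delta}
    \delta=
    \begin{cases}
        \max\{0,\ \omega-K(\lambda-y)\} & \text{on } C_a,\\
        \min\{\omega,\ g(x)\} & \text{on } M_b\setminus C_a.
    \end{cases}
\end{equation}
Since $x<R$ on $G_a$, both expressions vanish near the inner boundary of $C_a$. Define $\psi$ by \eqref{eq:psi} at nonradial points.

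\begin{lemma}\label{lem:developing}
The map $\psi$ extends to a locally bi-Lipschitz local homeomorphism from a neighborhood of $M_b$ to $S^n$. It is a local diffeomorphism near $\partial M_b$.
\end{lemma}

\begin{proof}
Consider first a radial point of $M_b$. It lies outside $C_a$, and $x\ne R$ there because $R$ is a regular value of $x$. If $x<R$, then $\psi=\hat a$ nearby. This is a local diffeomorphism because $\langle a,\nu\rangle\ne0$. If $x>R$, the point has type $b$ and $\omega=0<g(x)$ there. Then $\psi=\hat b$ nearby, which is a local diffeomorphism because $\langle b,\nu\rangle=-y\ne0$.

Near a nonradial point, $\delta$ is a continuous selection from finitely many smooth functions, and $0\le\delta\le\omega$. We check \eqref{eq:PQ} for each of these functions, at the points where it is selected.
\begin{enumerate}
\item[(1)] If $\delta=0$, then $Q=0$, and $P=-\omega_x>0$ by \eqref{eq:support} and \eqref{eq:onface}.
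\item[(2)] If $\delta=g(x)$ with $x\ge\lambda$, then $Q=0$, and $P>|\ell'(x)|$ by \eqref{eq:gprime}.
\item[(3)] If $\delta=\omega\le g(x)$, then $P=0$ and $Q=\omega_y$. Here $\omega\le\Omega(x)$, so \eqref{eq:compare} gives $x^2-1\ge Ry>y^2$. Thus $Q>0$.
\item[(4)] If $\delta=\omega-K(\lambda-y)$ on $C_a$, then $P=0$ and $Q=K+\omega_y\ge K-c>0$.
\end{enumerate}
Clarke's inverse function theorem \cite{Clarke} states that a Lipschitz map has a Lipschitz local inverse at a point if every convex combination of limits of its differentials at that point is invertible. The differential $d\psi$ is affine in $d\delta$, and the conditions on $(P,Q)$ in \eqref{eq:PQ} are convex. So Lemma \ref{lem:projection} verifies Clarke's hypothesis.

Finally, only formula (4) is used near $\Gamma_a$, and only formula (1) is used near $\Gamma_b$. These formulas extend $\psi$ smoothly across the boundary.
\end{proof}

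Use $\psi$ to pull back the smooth structure and metric of $S^n$. Since $\psi$ is locally bi-Lipschitz, the old and new structures have the same Lipschitz paths. Lengths below refer to the new metric. By Lemma \ref{lem:projection}, along any Lipschitz path the speed is almost everywhere at least $|P\dot x+Q\dot y|$ at nonradial points, with $P,Q$ as in (1)--(4).

\begin{lemma}\label{lem:climb}
Every path in $M_b$ from $\{x\le R\}$ to $\{x\ge2-\lambda\}$ has length at least $\beta$.
\end{lemma}

\begin{proof}
We construct a function on $M_b\cap\{x>R\}$ whose variation along paths is bounded by length.

Let $s\in(R,x_*]$. As $y$ runs through $(s-1,(s^2-1)/R]$, we have $y^2<Ry\le s^2-1$. So $\omega(s,y)$ increases with positive derivative, from $0$ to $\Omega(s)$. Let $\sigma(s)$ be the unique point of this interval with $\omega(s,\sigma(s))=g(s)$. Differentiating and using \eqref{eq:gprime}, we get
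\[
    \omega_y(s,\sigma(s))\,\sigma'(s)=g'(s)-\omega_x(s,\sigma(s))>|\ell'(s)|.
\]
Thus $\sigma$ is an increasing diffeomorphism from $(R,x_*]$ onto $(\eps,y_*]$. Define $m=\ell\circ\sigma^{-1}$ on $(\eps,y_*]$, and $m(y)=0$ for $y\ge y_*$. Then
\begin{equation}\label{eq:mprime}
    |m'(y)|\le\omega_y(\sigma^{-1}(y),y)
    \qquad\text{for } \eps<y<y_*.
\end{equation}

On $M_b\cap\{x>R\}$, which is disjoint from $C_a$, put
\[
    L=
    \begin{cases}
        \ell(x) & \text{where } \omega\ge g(x),\\
        m(y) & \text{where } \omega\le g(x).
    \end{cases}
\]
If $x\le x_*$, then by \eqref{eq:compare} the condition $\omega\le g(x)$ is equivalent to $y\le\sigma(x)$, and the equality cases correspond. If $x\ge x_*$, then $\omega=g(x)$ forces $y=(x^2-1)/R\ge y_*$, and both formulas give zero. Hence $L$ is well defined and locally Lipschitz. Since $m$ is nonnegative and nonincreasing, we also have $L\ge\ell(x)$.

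Consider a Lipschitz path in $M_b\cap\{x>R\}$. At radial points $\dot x=\dot y=0$. At other points with $\omega\ge g(x)$, formula (2) shows that the speed is at least $|\ell'(x)\dot x|$. Where $\omega\le g(x)$ and $y<y_*$, we have $x\ge\sigma^{-1}(y)$. Then \eqref{eq:mprime} and the monotonicity of $\omega_y$ in $x$ give $|m'(y)|\le\omega_y(x,y)$, so by formula (3) the speed is at least $|m'(y)\dot y|$. At the remaining points $L=0$. Therefore the speed is at least $|\dot L|$ almost everywhere.

Apply this to the part of the given path after its last visit to $\{x\le R\}$. At the start of this part, $\liminf L\ge\ell(R)=\beta$. At its end, $x>x_*$ and $y\ge x-1\ge1-\lambda>y_*$, so $L=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:width}}

The metric is given by Lemma \ref{lem:developing}.

On the part of $C_a$ where $K(\lambda-y)\le w+\eta$, formula (4) applies. A path crossing $C_a$ therefore has length at least $(K-c)(w+\eta)/K$. By \eqref{eq:K}, this is at least $w$.

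By Lemma \ref{lem:flowout}, the set $C_b=C\cap\{x\le x_*\}$ is a closed collar of $\Gamma_b$. It lies in $G_b$, so it is disjoint from $C_a$. On $C_b$ we have $Ry>Ry_*\ge x^2-1$. Hence $\omega>\Omega(x)\ge g(x)$ by \eqref{eq:compare}, and formula (2) applies. A path crossing $C_b$ therefore has length at least $\ell(\lambda)-\ell(x_*)=w$. This proves (i).

A path in $M_b$ from $\Gamma_a$ to $\Gamma_b$ first crosses $C_a$. It then meets $\{y\le\eps\}$, because $M_b\setminus\{y\le\eps\}\subset G_a\sqcup G_b$. At such a point $x\le y+1\le R$. By Lemma \ref{lem:flowout} the path later meets $\{x\ge2-\lambda\}$, and after that it crosses $C_b$. Part (i) and Lemma \ref{lem:climb} bound the lengths of three disjoint subarcs from below by $w$, $\beta$ and $w$. This proves (ii). \qed

\section{Proof of the curvature bounds}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:nonorientable}}

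Suppose that $X$ is nonorientable and $\kappa(f)<1+\sqrt5$. Then we may take $1<R<\sqrt5/2$, which is within the range \eqref{eq:range}. Since $R^{-2}+(2R)^{-2}>1$, we have
\[
    2w+\beta=2\Bigl(\arcsin\frac1R+\arcsin\frac1{2R}\Bigr)>\pi.
\]

Assume that a face $D$ meets both $\Gamma_a$ and $\Gamma_b$. A shortest path in $D$ between these two sets meets $\partial D$ only at its endpoints. It is thus a minimizing geodesic in a manifold of constant curvature one and dimension at least two. Its length is at most $\pi$, contrary to Proposition \ref{prop:width}(ii).

So no face meets both sets. Since $\Sigma$ is connected, one of $\Gamma_a$ and $\Gamma_b$ is empty. The involution $\iota$ exchanges them, so both are empty. Then $\Sigma$ is the disjoint union of the compact sets $M_a$ and $M_b=\iota(M_a)$, which contradicts connectedness.

This proves the lower bound. Example \ref{ex:klein} shows that it is sharp. \qed

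\subsection{Proof of Theorem \ref{thm:surfaces}}

We need one intrinsic lemma. Its proof uses a point with three nearest boundary points, a device familiar from the work of Lagunov--Fet \cite{LagunovFet} on surfaces of bounded normal curvature.

\begin{lemma}\label{lem:three}
Let $D$ be a compact connected orientable surface of constant curvature one with smooth boundary and $\chi(D)<0$. Suppose that the components of $\partial D$ have disjoint collars, and that every path crossing one of them has length at least $w>0$. Then $w\le\pi/3$.
\end{lemma}

\begin{proof}
By Gauss--Bonnet, $\partial D\ne\emptyset$. The boundary of the universal cover $\widetilde D$ is a locally finite union of lines. These lines have disjoint collars, so any two of them are at distance at least $2w$. We claim that some point of $\widetilde D$ has at least three nearest boundary lines.

Suppose not. Fix a boundary line $\Lambda$ and a generator $\tau$ of its stabilizer. Since $\chi(D)<0$, the deck transformation $\tau$ preserves no other boundary line. Indeed, for a hyperbolic metric on $D$ with geodesic boundary, $\Lambda$ is the unique axis of $\tau$.

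Let $d_1$ be the distance to $\Lambda$, let $d_2$ be the distance to the union of the other boundary lines, and put $u=d_1-d_2$. At each zero of $u$, exactly one line realizes $d_2$. Hence $\{u=0\}$ has a $\tau$-invariant open neighborhood $W$ on which this line is unique and locally constant.

The function $u$ descends to $Y=\widetilde D/\langle\tau\rangle$, whose interior is an open annulus. We have $u\le-2w$ on the circle $\Lambda/\langle\tau\rangle$, and $u\ge2w$ on the rest of $\partial Y$. The set $\{u\le1\}\subset Y$ is compact, since $d_1\le\operatorname{diam}D+1$ on it. Approximate $u$ uniformly by a smooth function on $Y$, and take a regular level near zero. This gives finitely many disjoint circles in $W/\langle\tau\rangle$ which, together with $\Lambda/\langle\tau\rangle$, bound a compact subsurface. One of these circles is therefore essential. Being embedded, it generates $\pi_1(Y)$.

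Its preimage in $\widetilde D$ is connected and $\tau$-invariant, and the line realizing $d_2$ is constant along it. So $\tau$ preserves that line. This contradiction proves the claim.

Let $z$ be a point as in the claim, and let $r$ be its distance from $\partial\widetilde D$. All geodesics from $z$ are defined up to length $r$. Their endpoints trace a closed curve in $\widetilde D$ of length $2\pi|\sin r|$. This curve meets three distinct boundary lines, so $6w\le2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
Since $\kappa(f)<1+4/\sqrt3$, we may choose $R$ as in \eqref{eq:range}. Then $w=\arcsin(1/R)>\pi/3$. By Proposition \ref{prop:width}(i) and Lemma \ref{lem:three}, every face has nonnegative Euler characteristic. The faces are glued along circles, so $\chi(\Sigma)\ge0$. Hence $\chi(X)\ge0$. Proposition \ref{prop:elementary} excludes $\RP^2$, because $1+4/\sqrt3<4$.
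\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:values}]
At a point farthest from the origin, every immersion into $B^3$ has $|\kappa_i|\ge1$. The unit sphere therefore gives $\cC(S^2)=1$. The value for the torus follows from Example \ref{ex:torus} and Proposition \ref{prop:elementary}. The value for the Klein bottle is the case $n=2$ of Theorem \ref{thm:nonorientable}. If $\chi(X)$ is even and negative, Theorem \ref{thm:surfaces} gives the lower bound, and Examples \ref{ex:genus} and \ref{ex:even} give the upper bound. If $\chi(X)$ is odd, then $\cC(X)\ge4$ by Proposition \ref{prop:elementary}.
\end{proof}

\end{document}
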